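# Self-Consistency of Stochastic Model Errors in Data Assimilation: An Optimal Test, and the Evidence Hidden by Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error distribution assumed in data assimilation can be checked against the errors that the assimilation returns. Such checks can be calibrated exactly, but calibration does not say what they detect. We determine this for partially observed, dissipative nonlinear models and stationary ergodic data. We construct a test from one sampled path whose false alarm probability is controlled in every finite window. It detects every departure of the data law from the model, at the same exponential rate as a likelihood ratio test that knows the true law. Detection holds for every path, however it was computed. We then prove that the best test using only the errors of the path falls short of this rate by exactly the sum of the positive Lyapunov exponents minus the Kolmogorov–Sinai entropy given the errors. The optimal test applies to the Lorenz96 model in any dimension. For chaotic maps of the torus, we exhibit wrong models that every test on the errors misses entirely.

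## 1. Introduction

Combining observations with a dynamical model rests on two statistical assumptions, one about the measurement errors and one about the errors of the model. The second is the harder to justify. Abarbanel [1] proposed to check it with the assimilation itself, by computing the distribution of the model errors from the path integral and comparing it with the distribution assumed. He illustrated this with two twin experiments. He gave no error probabilities or guarantee of detection, and left open what to do when the check fails.

Later diagnostics for model error [3, 4] follow Desroziers et al. [2] in comparing covariances. Whole distributions can be compared using the fact that, under a correct model, one posterior draw has exactly the assumed law [5, 6]. This has been applied to state space models [7] and developed into general methods of model criticism [8, 9]. To our knowledge, these works do not determine how fast evidence against a dynamical model can accumulate. Universal tests exist for directly observed Markov chains [10]. Optimal exponents for hidden Markov models are known for finite alphabets [11] and nested parametric families [12]. Both use the likelihood, which is the normalization of the path integral and is not supplied by a path sampler.

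In the next section we identify the largest rate $d$ at which any valid test can gather evidence against the model. We attain it without evaluating the likelihood and without knowing the true law. The test compares each error with its assumed distribution *given the preceding states*, and it also supplies a correction to the model. The proof draws on the large deviation method of Donsker and Varadhan [13].

We then show that the best rate available from the model and observation errors of a sampled path is

$$d_e=d-\Big(\sum_{\lambda_i>0}\lambda_i-h_{KS}\Big).$$

Here the $\lambda_i$ are the Lyapunov exponents along the assimilated path, and $h_{KS}$ is its entropy given the errors.

The quantity in parentheses is the defect in Ruelle's inequality [14]. It vanishes for independent smooth noise [15], its vanishing characterizes random SRB measures [16], and it is a large deviation rate for hyperbolic systems [17]. We identify it, without assuming hyperbolicity, with the rate at which future errors reveal the present state. For linear systems this is the information form of Bode's integral [18], and nonlinear versions have been given as inequalities involving the Jacobian determinant [19]. The corresponding question for past noise and negative exponents is studied in [20]. Our use of Yomdin's lemma to bound entropy from below follows an idea of Burguet [21].

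Two examples follow the general theory. The first treats the Lorenz96 experiments of [1], and in the second $d_e=0<d$. All results are analytical.

## 2. General Formulation

We observe $Y=(y_1,\dots,y_m)$ and seek a path $X=(x_0,\dots,x_m)$ of the model

$$x_n=f(x_{n-1})+\eta_n,\qquad y_n=h(x_n)+\epsilon_n. \tag{1}$$

States lie in $\mathbb R^D$ and observations in $\mathbb R^L$. Either space may be replaced by a unit torus, where $|x|$ means the distance to zero. For any path and data, (1) defines the errors $e_n=(\eta_n,\epsilon_n)$. We write $z_n=(x_n,y_n)$ and $z_i^j=(z_i,\dots,z_j)$. Given $x_{n-1}$, the map $z_n\mapsto e_n$ is a volume preserving homeomorphism.

The hypothesis to be tested is that $x_0,e_1,e_2,\dots$ are independent, with density $\pi$ for $x_0$ and $\rho$ for each $e_n$. Under it, the law $P_m$ of $(X,Y)$ has density $e^{-A_0}$, with action

$$A_0(X,Y)=-\log\pi(x_0)-\sum_{n=1}^m\log\rho(e_n).$$

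The likelihood is $p(Y)=\int e^{-A_0}dX$. A *sampled path* is a draw from $e^{-A_0}/p(Y)$. The data have a true law $Q$, which need not come from any model of the form (1). We denote by $\tilde P_m$ the joint law of the true data and a sampled path.

Throughout, we assume the following for some $a<1$ and $\gamma\ge1$. The positive constants $C,c$ may change from line to line.

- **(A1)** $f$ and $h$ are continuous, $|f(x)|\le a|x|+C$, and $|h(x)|\le C(1+|x|)$.
- **(A2)** $\rho$ is continuous and $c|u|^\gamma-C\le-\log\rho(u)\le C|u|^\gamma+C$. The same holds for $\pi$.
- **(A3)** $Q$ is stationary and ergodic, with $E|y_0|^\gamma<\infty$.

By convexity, (A1) gives $|x_n|^\gamma\le a|x_{n-1}|^\gamma+C(1+|e_n|^\gamma)$. Every path therefore satisfies

$$\sum_{n=i}^j|x_n|^\gamma\le C\Big(|x_{i-1}|^\gamma+\sum_{n=i}^j(1+|e_n|^\gamma)\Big). \tag{2}$$

**The meaning of consistency.** One cannot ask that the errors have density $\rho$ conditionally on $Y$. Even for a correct model, each component satisfies $E\,\mathrm{Var}(\eta|Y)=\mathrm{Var}\,\eta-\mathrm{Var}\,E(\eta|Y)$, so informative data narrow the distribution on average. The correct statement is that $\tilde P_m=P_m$ when $Y$ has density $p$ [5, 6].

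An *e-value* is a statistic $T_m(X,Y)\ge0$ whose mean under $P_m$ is at most one [22]. Rejecting when $T_m\ge1/\alpha$ has false alarm probability at most $\alpha$. Conversely, any test with that false alarm probability gives the e-value $\mathbf 1_{\rm reject}/\alpha$. The best growth rate of e-values is thus the best exponential rate at which false alarms can be suppressed while the probability of detection tends to one.

For a stationary law $\mu$ of $(z_n)_{n\in\mathbb Z}$ and a $\sigma$-field $\mathcal G$, put

$$\mathcal K(\mathcal G)=E_\mu\,\mathrm{KL}\big(\mathrm{Law}(e_1|\mathcal G)\,\|\,\rho\big).$$

We use two standard facts [23]. If $\mathcal G\subset\mathcal G'$, then $\mathcal K(\mathcal G')=\mathcal K(\mathcal G)+I(e_1;\mathcal G'|\mathcal G)$, where $I$ is mutual information. If $\mathcal G_n\uparrow\mathcal G$, then $\mathcal K(\mathcal G_n)\uparrow\mathcal K(\mathcal G)$. Define

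$$K(\mu)=\mathcal K(z_{\le0}),\qquad K_e(\mu)=\mathcal K(e_{\le0}),\qquad d=\inf_\mu K(\mu),$$

where the infimum runs over stationary $\mu$ whose $y$-marginal is $Q$.

**Long windows.** We first show that sampled paths have limiting statistics even when the model is wrong.

**Lemma 1.** *There is a stationary ergodic law $\nu$, with $y$-marginal $Q$ and $E_\nu|x_0|^\gamma<\infty$, such that for events $\mathcal B_m$ determined by $(X,Y)$,*

$$\nu(\mathcal B_m)\to0\quad\Longrightarrow\quad\tilde P_m(\mathcal B_m)\to0. \tag{3}$$

By (3) and the ergodic theorem, time averages on sampled paths converge in probability to their $\nu$-means. In particular, $\nu$ is unique.

*Proof.* We begin with a moment bound. For $[i,j]\subset[0,m]$, let $A_{ij}$ be the sum of the terms of the action that involve $x_i^j$. Put

$$V=\sum_{n=i}^j|x_n|^\gamma,\qquad \omega=j-i+1+|x_{i-1}|^\gamma+|x_{j+1}|^\gamma+\sum_{n=i}^{j+1}|y_n|^\gamma,$$

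omitting variables outside the window. From (A1), (A2) and (2),

$$cV-C\omega\le A_{ij}\le CV+C\omega. \tag{4}$$

Given all other variables, $x_i^j$ has density proportional to $e^{-A_{ij}}$. Hence

$$E[e^{cV/2}\,|\,\text{rest}]\le e^{2C\omega}\,\frac{\int e^{-cV/2}dx_i^j}{\int e^{-CV}dx_i^j}\le e^{C'\omega},$$

and Jensen's inequality gives $E[V|\text{rest}]\le C\omega$. The choice $[i,j]=[0,m]$ shows that each $E|x_n|^\gamma$ is finite under $\tilde P_m$.

Fix $n_0$, and let $s_k$ be the sum of $E|x_n|^\gamma$ over times in the window with $|n-n_0|\le k$. The last bound gives $s_k\le C(k+1+s_{k+1}-s_k)$. Equivalently, $s_k\le\theta(s_{k+1}+k+1)$ with $\theta=C/(1+C)$. For fixed $m$ the $s_k$ are bounded, so iteration gives $s_0\le\sum_{k\ge0}(k+1)\theta^{k+1}$. Thus

$$\sup_{m,n}E_{\tilde P_m}|x_n|^\gamma<\infty. \tag{5}$$

Next, average the time shifts of $\tilde P_m$ over the window. By (5), a subsequence converges weakly to a stationary law with $y$-marginal $Q$ and finite $\gamma$th moment. By (4) and dominated convergence, the normalized kernels $e^{-A_{ij}}$ depend continuously on the conditioning variables. They are therefore conditional laws of the limit, for every finite interval. Invariant events are almost surely determined by the variables outside any finite interval, so almost every ergodic component has the same conditional laws. Almost every component also has marginal $Q$ and finite moment. Let $\nu$ be one of them.

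It remains to prove (3). For $m\ge2$, the laws $\nu$ and $\tilde P_m$ give $\mathcal B_m$ the same conditional probability $\phi(x_0,x_m,Y)$. Let $\bar\phi(Y)$ be the integral of $\phi$ over $|x_0|,|x_m|\le R$.

Under either law, $x_0$ and $x_m$ are independent given all other variables. Their conditional densities are positive continuous functions of the variables at the same and adjacent times, and do not depend on $m$. For each law, let $\Omega$ be the event that these neighboring variables have norm at most $R$. On $\Omega$, the joint conditional density lies between constants $c_R>0$ and $C_R$ for $|x_0|,|x_m|\le R$. Therefore

$$\nu(\mathcal B_m|Y)\ge c_R\,\bar\phi(Y)\,\nu(\Omega|Y),$$

$$\tilde P_m(\mathcal B_m|Y)\le C_R\,\bar\phi(Y)+\tilde P_m\big(\Omega^c\text{ or }\max(|x_0|,|x_m|)>R\,\big|\,Y\big).$$

We have $\nu(\Omega|Y)\ge1/2$ except with probability at most $2\nu(\Omega^c)$. Consequently

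$$\tilde P_m(\mathcal B_m)\le(2C_R/c_R)\,\nu(\mathcal B_m)+\varepsilon_R,$$

where $\varepsilon_R\to0$ as $R\to\infty$, uniformly in $m$ by (5). This proves (3). ∎

**The test.** Let $\tau$ map each real coordinate homeomorphically onto $(0,1)$, and each torus coordinate $u$ to $(\cos2\pi u,\sin2\pi u)$. List as $\Pi_1,\Pi_2,\dots$ all polynomials with rational coefficients in $\tau(z_{n-\ell}),\dots,\tau(z_{n-1}),\tau(e_n)$, for all memories $\ell\ge1$. With $\ell_j$ the memory of $\Pi_j$, define

$$b_j(n)=\frac{1+\Pi_j^2}{\int(1+\Pi_j^2)\,\rho(e_n)\,de_n},\qquad W_{j,m}=\prod_{n=\ell_j+1}^m b_j(n).$$

Each $b_j\rho$ is an alternative density for the next error given the past, and $\log b_j$ is bounded and continuous. For every stationary $\mu$,

$$\sup_jE_\mu\log b_j=K(\mu). \tag{6}$$

The inequality $\le$ is the positivity of relative entropy. For the converse, we use the variational formula for relative entropy:

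$$\mathcal K(z_{1-\ell}^0)=\sup_\phi\Big(E\phi-\log E\!\int e^\phi\rho\,de_1\Big),$$

with $\phi\ge0$ continuous on the compact closure of the range of $\tau$. By Jensen's inequality, each term is at most $E[\phi-\log\int e^\phi\rho\,de_1]$. Approximating $(e^\phi-1)^{1/2}$ uniformly by polynomials, and then letting $\ell\to\infty$, proves (6).

To penalize very large errors, we add

$$W_{0,m}=Z_m^{-1}\exp\Big(c|x_0|^\gamma+c\sum_{n=1}^m|e_n|^\gamma\Big).$$

Here $c$ is small, and $Z_m=e^{O(m)}$ makes the $P_m$-mean one. Our statistics are

$$S_m(X,Y)=\sum_{j=0}^m\frac{W_{j,m}}{(j+1)(j+2)},\qquad S_m^*(Y)=\inf_XS_m(X,Y).$$

Neither involves $p(Y)$ or $Q$. For comparison, let $\mathcal L_m(Y)$ be the likelihood ratio of the true law of $Y$ to the model's law, taken to be infinite on the singular part.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) $S_m$ and $S_m^*$ are e-values for every $m$. If the model is correct, the probability that $S_m^*$ ever reaches $1/\alpha$ is at most $\alpha$.*

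*(b) Any e-values $T_m$, evaluated on sampled paths, satisfy $\limsup m^{-1}\log T_m\le d$ almost surely.*

*(c) Almost surely, with $S_m$ evaluated on sampled paths,*

$$\lim\frac1m\log S_m^*=\lim\frac1m\log S_m=\lim\frac1m\log\mathcal L_m=d.$$

*(d) $d=K(\nu)$. Moreover, $d=0$ if and only if $Q$ is the observation law of a stationary solution of (1) in which each $e_n$ has density $\rho$ and is independent of $z_{<n}$. If the data have finite differential entropy rate, then $d<\infty$.*

*Proof.* (a) Under the model, each $W_{j,m}$ evaluated on the true path is a nonnegative martingale of mean one. So is their weighted sum over all $j\ge0$, which dominates $S_m$ and $S_m^*$. The last claim is Ville's maximal inequality.

(b) On a sampled path, $T_m$ exceeds $m^2E_{P_m}[T_m|Y]$ with probability at most $m^{-2}$. By the Borel–Cantelli lemma, it suffices to treat e-values that depend only on $Y$.

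Take any stationary $\mu$ with marginal $Q$ and $K(\mu)<\infty$. Let $g_n\rho(e_n)$ be the conditional density of $e_n$ given $z_{<n}$, so that $E_\mu\log g_n=K(\mu)$. Let $p_1>0$ be the model's density of $z_1$, and put $U=p_1(z_1)/\rho(e_1)$. Conditioning on $z_{\le0}$ gives

$$E_\mu\Big[\frac{T_mU}{g_1\cdots g_m}\Big]\le\int T_m\,p_1(z_1)\prod_{n=2}^m\rho(e_n)\,dz_1^m\le1.$$

Hence, almost surely, $T_m\le m^2U^{-1}g_1\cdots g_m$ for all large $m$. By the ergodic theorem, $\limsup m^{-1}\log T_m\le\bar g$, where $\bar g$ is invariant and has mean $K(\mu)$. The left side depends only on the data, so we may replace $\bar g$ by its conditional mean given the whole data sequence. That mean equals $K(\mu)$, because $Q$ is ergodic. Now take the infimum over $\mu$.

(c) Fix a data sequence whose empirical block distributions converge to those of $Q$, as almost every sequence does. Suppose that along a subsequence there are paths with $m^{-1}\log S_m\to s<\infty$.

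The term $W_{0,m}$ and (2) imply $\sum_n|x_n|^\gamma\le Cm$ for these paths. The empirical block distributions of $(z_n)$ are therefore tight. Along a further subsequence they converge to those of a stationary $\mu$ with marginal $Q$. Since $\log b_j$ is bounded and continuous, $s\ge E_\mu\log b_j$ for every $j$. By (6), $s\ge K(\mu)\ge d$.

This shows that $\liminf m^{-1}\log S_m^*\ge d$. The same lower bound holds for $S_m\ge S_m^*$. It also holds for $\mathcal L_m$, by $E_Q[S_m^*/\mathcal L_m]\le1$ and Borel–Cantelli. All three are e-values, so (b) supplies the upper bounds.

(d) By Lemma 1, $m^{-1}\log W_{j,m}\to E_\nu\log b_j$ in probability on sampled paths. By (b), this limit is at most $d$. Then (6) gives $K(\nu)\le d$, so the infimum defining $d$ is attained at $\nu$. The second claim follows because $K(\mu)=0$ says exactly that $e_1$ has density $\rho$ given $z_{\le0}$.

For the last claim, let the $x_n$ have density $\pi$, independently of each other and of the data. Writing $\mathcal H$ for differential entropy, this law has

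$$K=-E\log\rho(e_1)-\mathcal H(x_0)-\mathcal H(y_1|y_{\le0})<\infty.\qquad∎$$

The result for $S_m^*$ means that when $d>0$, *every* path is eventually rejected. A poorly converged sampler cannot make a wrong model appear consistent in long windows.

Unknown parameters can be included. Suppose that $f$ and $h$ are jointly continuous in the state and in a parameter from a compact set, with (A1) uniform. Minimize $S_m$ over the parameter as well as the path. The result is an e-value under every parameter value. In the proof of (c), pass to a subsequence on which the parameters converge. The functions $\log b_j$ then converge boundedly and locally uniformly, so the rate is the infimum of $d$ over the parameter. By (b), this is optimal.

The test also supplies a remedy. The measure $W_{j,m}P_m$ describes a corrected model with error density $b_j\rho$, and its likelihood is $p_j(Y)=p(Y)E_{P_m}[W_{j,m}|Y]$. The first step in the proof of (b), together with Lemma 1, gives

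$$m^{-1}\log\big(p_j(Y)/p(Y)\big)\ge E_\nu\log b_j-o(1)$$

in probability. This is a form of the EM inequality [24]. The evidence against the corrected model thus grows at rate at most $d-E_\nu\log b_j$, which by (6) is arbitrarily small for suitable $j$. Each gain $E_\nu\log b_j$ is estimated consistently from a path sampled under the original, wrong model.

**What the errors alone reveal.** From here on we also assume:

- **(A4)** $f$ is $C^\infty$, with bounded derivatives of every positive order.

Let $M_n=Df(x_{n-1})\cdots Df(x_0)$. For a matrix $M$ with singular values $s_i$, put $J(M)=\prod_i(1+s_i^2)^{1/2}$. For ergodic $\mu$, Oseledets' theorem gives

$$\Lambda^+(\mu):=\sum_{\lambda_i>0}\lambda_i=\lim_n\frac1nE_\mu\log J(M_n).$$

Let $h_{KS}(\mu)$ be the Kolmogorov–Sinai entropy of the shift relative to the error sequence, also called the fiber entropy [25]. Fix $N\ge1$, and let $\zeta_j$ be the dyadic cube of side $\delta$ containing $x_{jN}$. Its Shannon entropy $H(\zeta_j)$ is finite when $E|x_0|^\gamma<\infty$. The relative generator theorem and the power rule for entropy give, for every $N$,

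$$h_{KS}(\mu)=\lim_{\delta\to0}\lim_{m\to\infty}\frac1{mN}H(\zeta_0^m|e_1^{mN}). \tag{7}$$

The usual formula conditions on all errors. This makes no difference, since the chain rule terms $H(\zeta_j|\zeta_0^{j-1},e_1^{mN})$ are bounded and tend to $H(\zeta_0|\zeta_{<0},e_{\mathbb Z})$ as $j,m-j\to\infty$.

We need the following form of Yomdin's lemma [26, 27]. Call a $C^r$ map $[0,1]^D\to\mathbb R^{2D}$ a *unit chart* if its derivatives of orders $1,\dots,r$ have norm at most one.

> Let $G:\mathbb R^{2D}\to\mathbb R^{2D}$ have derivatives of orders $1,\dots,r$ bounded by $M\ge1$, and let $\psi$ be a unit chart. Then the part of the image of $G\circ\psi$ inside the unit ball is covered by the images of at most $C_{r,D}M^{D/r}$ unit charts.

**Theorem 2.** *Let $\mu$ be stationary and ergodic, with $E_\mu|z_0|^\gamma<\infty$ and $K(\mu)<\infty$. Then*

$$K(\mu)-K_e(\mu)=\lim_n\frac1nI(z_0;e_1^n)=\Lambda^+(\mu)-h_{KS}(\mu).$$

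*Proof.* The variables $(z_0,e_1^{t-1})$ and $z_0^{t-1}$ determine each other. By the chain rule and stationarity,

$$I(z_0;e_1^n)=\sum_{t=1}^n\big[\mathcal K(z_{1-t}^0)-\mathcal K(e_{2-t}^0)\big].$$

The summands tend to $K-K_e$, which proves the first equality.

Now put $I_m=I(z_0;e_1^{mN},\zeta_0^m)$. The cubes are functions of $z_0$ and the errors, so $I_m=I(z_0;e_1^{mN})+H(\zeta_0^m|e_1^{mN})$. By (7), for every $N$,

$$\lim_{\delta\to0}\lim_{m\to\infty}\frac{I_m}{mN}=K-K_e+h_{KS}. \tag{8}$$

We show that (8) equals $\Lambda^+$.

*Upper bound.* Expand $I_m$ by the chain rule in the order $\zeta_0,e_1,\dots,e_N,\zeta_1,e_{N+1},\dots$. For $n=jN+i$ with $1\le i\le N$, the term belonging to $e_n$ is at most

$$I(z_{<n};e_n\,|\,e_1^{n-1},\zeta_0^j)=K-\mathcal K(\mathcal G_{i,j,\delta}).$$

Here $\mathcal G_{i,j,\delta}$ is generated by $e_{2-n}^0$ and the cubes at times $1-i,\,1-i-N,\dots,1-i-jN$. As $j\to\infty$ and then $\delta\to0$, these fields increase to $\sigma(z_{\le0})$, because the past errors and every $N$th past state determine the whole past. Since $K<\infty$, these terms contribute zero to (8).

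For $j\ge1$, the term belonging to $\zeta_j$ is at most $H(\zeta_1|\zeta_0,e_1^N)$. With the errors fixed, the map $x_0\mapsto x_N$ differs on the cube $\zeta_0$ from its linearization at $x_0$ by at most $C_N\delta^2$. For small $\delta$, the image of the cube therefore lies in a box with sides $2\delta(1+\sqrt D\,s_i)$, where the $s_i$ are the singular values of $M_N$. This box meets at most $C_DJ(M_N)$ cubes. Hence (8) is at most

$$N^{-1}\big(E\log J(M_N)+\log C_D\big),$$

which tends to $\Lambda^+$ as $N\to\infty$.

*Lower bound.* We have $\mathcal H(z_1)\ge\mathcal H(z_1|z_{\le0})=-E\log\rho(e_1)-K>-\infty$. The moment condition bounds $\mathcal H(x_1)$ and $\mathcal H(y_1)$ from above, so $\mathcal H(x_0)$ is finite.

Given $e_1^{mN}$ and $\zeta_0^m$, the point $x_0$ lies in the set $B$ of initial states whose orbits, driven by those errors, visit those cubes. Jensen's inequality for the conditional density of $x_0$ gives

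$$\mathcal H(x_0|e_1^{mN},\zeta_0^m)+E\log J(M_{mN})\le E\log\int_BJ(M_{mN})\,dx_0. \tag{9}$$

By the area formula, the integral is the $D$-dimensional volume of the graph of $x_0\mapsto x_{mN}$ over $B$.

To bound this volume, choose a reference orbit $\bar x$ starting in $B$, and put $t=2\sqrt D\,\delta$. Let $\Psi_j$ be the map $x_{(j-1)N}\mapsto x_{jN}$, and define

$$G_j(u,v)=\Big(u,\ \frac{\Psi_j(\bar x_{(j-1)N}+tv)-\Psi_j(\bar x_{(j-1)N})}{t}\Big).$$

On a torus we use lifts, which preserve the small differences involved when $\delta$ is small. Let $\beta=\max(1,\sup\|Df\|)$. The first derivative of $G_j$ is bounded by $\beta^N$. Its derivative of order $k\ge2$ is bounded by $C_{N,k}t^{k-1}$. For fixed $N$ and $r$ and small $\delta$, Yomdin's lemma therefore applies with $M=\beta^N$, uniformly in the errors.

Consider the sets

$$\Gamma_j=\big\{\,t^{-1}(x_0-\bar x_0,\ x_{jN}-\bar x_{jN}):x_0\in B\,\big\}.$$

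They lie in the unit ball, $\Gamma_j=G_j(\Gamma_{j-1})$, and $\Gamma_0$ is covered by one affine unit chart. By induction, $\Gamma_m$ is covered by at most $\kappa^m$ unit charts, where $\kappa=C_{r,D}\beta^{ND/r}$. Each chart has volume at most one, and $t\le1$, so the integral in (9) is at most $\kappa^m$. It follows that

$$I_m\ge\mathcal H(x_0)-\mathcal H(x_0|e_1^{mN},\zeta_0^m)\ge\mathcal H(x_0)+E\log J(M_{mN})-m\log\kappa.$$

Thus (8) is at least $\Lambda^+-N^{-1}\log C_{r,D}-(D/r)\log\beta$. Let $N\to\infty$, and then $r\to\infty$. ∎

Applying this identity to the assimilated path gives the formula announced in the Introduction.

**Theorem 3.** *Assume (A1)–(A4) and $d<\infty$, and put*

$$d_e=d-\big(\Lambda^+(\nu)-h_{KS}(\nu)\big).$$

*Every sequence of e-values depending only on the errors $e_1^m$ satisfies*

$$\tilde P_m\big(m^{-1}\log T_m>d_e+\varepsilon\big)\to0\qquad\text{for all }\varepsilon>0.$$

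*One such sequence, not depending on $Q$, has $m^{-1}\log T_m\to d_e$ in probability.*

*Proof.* Theorems 1(d) and 2 give $d_e=K_e(\nu)$. Let $g_n\rho(e_n)$ now be the conditional density of $e_n$ given $e_{<n}$ under $\nu$. As before, $E_\nu[T_m/(g_1\cdots g_m)]\le1$. Markov's inequality and the ergodic theorem give the upper bound under $\nu$, and (3) transfers it to $\tilde P_m$.

For attainment, build $S_m$ from polynomials in $\tau(e_{n-\ell}),\dots,\tau(e_n)$ only, and omit $W_{0,m}$. The proof of (6) now gives $\sup_jE_\nu\log b_j=K_e(\nu)$. By Lemma 1, $m^{-1}\log W_{j,m}\to E_\nu\log b_j$ in probability for each $j$. This is the matching lower bound. ∎

Since $h_{KS}\ge0$, the loss $d-d_e$ lies between $0$ and $\Lambda^+(\nu)$. If the assimilated path has no positive Lyapunov exponent, the errors alone attain the optimal rate.

## 3. A First Example from the Lorenz96 Model

Let $f$ be the flow, over one observation interval $\Delta t$, of

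$$\dot w_i=w_{i-1}(w_{i+1}-w_{i-2})-w_i+F,\qquad i\in\mathbb Z/D\mathbb Z.$$

Let $h$ select any nonempty set of components. The quadratic term conserves $|w|^2$, so $d|w|/dt\le-|w|+|F|\sqrt D$. Thus (A1) holds with $a=e^{-\Delta t}$.

As in [1], take independent Gaussian model and observation errors, with variances $1/R_f$ and $1/R_m$. With $\pi$ Gaussian, (A2) holds for $\gamma=2$. If $\tau$ applies to each error its Gaussian distribution function, the denominator of $b_j$ is the integral of a polynomial over a cube, and $S_m$ is explicit. Theorem 1 applies for every $D$ and $F$. We consider the two kinds of data used in [1], written in the form (1) and taken in a stationary ergodic state.

Suppose first that the true errors are independent, centered gamma variables. An observed component then contains an independent gamma summand, so $Ee^{ty}=\infty$ for large $t$. Any stationary solution of the assumed Gaussian model obeys

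$$|x_n|\le\sum_{k\ge0}a^k(C+|\eta_{n-k}|),$$

so its observations have all exponential moments. By Theorem 1(d), $d>0$. The independent observation noise makes the entropy rate finite, so $d<\infty$. This inconsistency is therefore detected almost surely, at the optimal rate, even from one observed component.

Suppose next that the data come from a deterministic orbit on the attractor, with Gaussian observation noise of variance $1/R_m$. An experiment of this kind was reported as consistent in [1]. If $d$ were zero, dividing out the characteristic function of the observation noise would show that an observed state component has the same law on the attractor as in the noisy model. The first law has bounded support and the second does not. Hence $d>0$ for every finite $R_f$. In a long enough window, the test detects that model noise has been assumed where none is present.

Theorem 3 applies after the quadratic term is multiplied by a smooth, compactly supported function equal to one on an arbitrarily large ball. This leaves the energy estimate unchanged and gives (A4).

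## 4. A Second Example from Chaotic Maps of the Torus

We now show that the loss in Theorem 3 can be total. Let $f(x)=\mathsf Fx$ and $h(x)=\mathsf Hx$ modulo one. Here $\mathsf F$ is a nonsingular integer matrix with no eigenvalue on the unit circle and at least one outside it, and $\mathsf H$ is a nonzero integer matrix. The cat map with one observed coordinate is an example. Let $\pi$ be uniform. Let $\rho$ be the density, modulo one, of independent $N(0,\sigma^2)$ variables.

To generate the data, take independent real Gaussian sequences $\hat\eta_n,\hat\epsilon_n$ with that same variance. With $\mathsf P_s,\mathsf P_u$ the stable and unstable spectral projections of $\mathsf F$, put

$$\hat x_n=\sum_{k\ge0}\mathsf F^k\mathsf P_s\hat\eta_{n-k}-\sum_{k\ge1}\mathsf F^{-k}\mathsf P_u\hat\eta_{n+k},\qquad y_n=\mathsf H\hat x_n+\hat\epsilon_n\pmod 1.$$

These data are stationary and ergodic, and they fluctuate about zero on the scale $\sigma$. The model, in contrast, wanders over the whole torus.

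**Theorem 4.** *For every $\sigma>0$ these data have $0<d<\infty$. Nevertheless, for every $m$, the conditional law of $e_1^m$ given $Y$ computed from the path integral has the same distribution for these data as for data generated by the model.*

*Proof.* The uniform law is invariant for the model. It is the only invariant law, since the transition density is positive. Some observed component is therefore uniform in every stationary solution. In the data that component is a wrapped Gaussian, which is not uniform. Thus $d>0$, and the independent observation noise gives $d<\infty$.

For $v$ in the torus, the translation

$$x_n\mapsto x_n+\mathsf F^nv,\qquad y_n\mapsto y_n+\mathsf H\mathsf F^nv$$

preserves volume, the errors and the action. The conditional law of the errors is therefore the same for $Y$ and for its translate $Y^v$.

Choose $v$ uniformly and independently of everything else. Direct substitution gives $\hat x_n=\mathsf F\hat x_{n-1}+\hat\eta_n$. Also, $\hat x_0+v$ is uniform modulo one and independent of all the errors. Hence $Y^v$ has exactly the model's law. ∎

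Any test based on the posterior errors, from any number of sampled paths, thus rejects these data with exactly its false alarm probability. This includes the moment and histogram comparisons of [1]. In particular, $d_e=0$ and $d=\Lambda^+(\nu)-h_{KS}(\nu)$, while $S_m$ still grows at the rate $d$.

For the doubling map $\mathsf F=2$, the Gaussian process $\hat x_n$ has covariance $(\sigma^2/3)2^{-|k|}$ at lag $k$. It is therefore the stable system $\hat x_n=\hat x_{n-1}/2+\xi_n$, with independent noise $\xi_n$ of variance $\sigma^2/4$. This is the familiar equivalence of causal and noncausal Gaussian autoregressions [28]. Here it means that a chaotic model, fitted to data from a stable system, returns perfectly self-consistent errors.

## 5. Discussion

An assumption about stochastic errors has two parts: the errors are independent draws from a stated distribution, and they are independent of the states on which they act. The errors of a sampled path test the first part at the rate $d_e$. The second part carries the remaining evidence, $\Lambda^+-h_{KS}$, which can be all of it. Including the preceding states recovers the full rate $d$ and indicates how to correct the error distribution.

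The results have limits. The detection rates are asymptotic, and the universal mixture $S_m$ may approach them slowly in high dimension. Physically motivated factors $b_j$, such as spatially local ones, can be placed first in the list without changing any conclusion. The false alarm bound for $S_m$ requires a correctly sampled path, although the detection guarantee does not. Theorem 3 concerns the errors of one path, whereas Theorem 4 covers any number. Finally, we have treated explicit maps with additive errors, and we have not evaluated the size of the loss for Lorenz96.
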